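\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Busemann's inequality for invariant polynomials]{Plurisubharmonic kernels and Busemann's inequality for invariant polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Busemann's random simplex inequality says that, among sets of given volumes, balls minimize the moments of the determinant of independent random vectors. We prove that over the complex numbers the determinant can be replaced by any homogeneous invariant of the special linear group, although this is false over the reals. The result follows from a rearrangement inequality for arbitrary unitarily invariant plurisubharmonic kernels. We also prove the corresponding sharp inequality for any number of random subspaces or flags, and we find all of its extremals. The latter proof is based on a convexity property of Monge--Amp\`ere geodesics and applies to products of Fano manifolds.
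\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a Borel set $A$ of finite volume $|A|$ in a Euclidean space, let $A^*$ be the ball of the same volume centered at the origin. A classical theorem going back to Busemann \cite{Bus} states that, for $p>0$, the integral of $|\det(x_1,\ldots,x_d)|^p$ over a product $A_1\times\cdots\times A_d$ of subsets of $\RR^d$ does not increase when every $A_j$ is replaced by $A_j^*$. The analogue in $\CC^d$ was stated by Grinberg \cite{Gri}, and a complete proof was given by Saroglou and Wannerer \cite{SW}.

The determinant is only the simplest invariant of the special linear group. The general invariant of $N$ vectors is a polynomial in the $d\times d$ determinants formed from them, and the problem we address is whether Busemann's inequality holds for all homogeneous invariants. The general rearrangement theorems of Rogers \cite{Rog}, Brascamp--Lieb--Luttinger \cite{BLL} and Christ \cite{Chr} (see also \cite{PP}) do not decide this. They need the sublevel sets of the kernel to be convex when all the vectors move parallel to one direction. A linear combination of determinants has this property, but a product of determinants in general does not.

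Our first main result is that, in complex space, plurisubharmonicity can take the place of convexity.

\begin{theorem}\label{rearr}
Let $u\not\equiv-\infty$ be a plurisubharmonic function on $(\CC^d)^N$ such that $u(gx_1,\ldots,gx_N)=u(x_1,\ldots,x_N)$ for all $g\in U(d)$. Then, for all bounded Borel sets $A_1,\ldots,A_N\subset\CC^d$,
$$\int_{A_1\times\cdots\times A_N}u\ \geq\ \int_{A_1^*\times\cdots\times A_N^*}u .$$
If $u\geq0$, it suffices that the sets have finite volume.
\end{theorem}

If $S$ is a homogeneous invariant, then $|S|^p$ satisfies the hypothesis, because $U(d)$ is generated by $SU(d)$ and scalars. This gives the inequality in the following corollary, which solves the problem. The statement on equality is proven in Section \ref{sec_flag}.

\begin{corollary}\label{busemann}
Let $S\neq0$ be a homogeneous polynomial on $(\CC^d)^N$ which is invariant under $\SL_d(\CC)$, and let $p>0$. For all Borel sets $A_j\subset\CC^d$ of finite positive volume,
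$$\int_{A_1\times\cdots\times A_N}|S|^p\ \geq\ \int_{A_1^*\times\cdots\times A_N^*}|S|^p .$$
Suppose that $d\geq2$ and that $S$ is homogeneous of positive degree in each vector separately. Then equality holds if and only if $A_j=g_jA_j^*$ up to null sets, where $g_1,\ldots,g_N\in\SL_d(\CC)$ satisfy $|S(g_1x_1,\ldots,g_Nx_N)|=|S(x_1,\ldots,x_N)|$.
\end{corollary}

\begin{remark}
The real analogue is false. On $(\RR^2)^3$, take $S=\det(x,w)^2-\det(y,w)^2$. The integral of $S^2$ over $x$ and $w$ in the unit disc has the form $\alpha-\beta|y|^2+\gamma|y|^4$ with $\beta>0$. Thus it pays to move a small disc in the variable $y$ away from the origin.
\end{remark}

Our second main result replaces vectors by subspaces, or by points of arbitrary flag manifolds. There is no linear structure with which to symmetrize here, and the proof is entirely different. For a non-negative function $f$ on a probability space and $0<q<1$, we write $\|f\|_q=(\int f^q)^{1/q}$.

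\begin{theorem}\label{flag}
Let $X_1,\ldots,X_N$, $N\geq2$, be flag manifolds of positive dimension of a connected complex semisimple group $G$. Let $L_j$ be a homogeneous line bundle on $X_j$, and let $S\neq0$ be a $G$-invariant holomorphic section of $L_1\boxtimes\cdots\boxtimes L_N$. Use probability measures and hermitian metrics invariant under a maximal compact subgroup of $G$. Let $p,s_1,\ldots,s_N>0$ be such that every $-s_jK_{X_j}-\frac p2L_j$ is nef, and put $q_j=1/(1+s_j)$. Then
\begin{equation}\label{flag_ineq}
\int\|S\|^p\prod_{j=1}^Nf_j(x_j)\ \geq\ \Big(\int\|S\|^p\Big)\prod_{j=1}^N\|f_j\|_{q_j}
\end{equation}
for all $f_j\geq0$ with $0<\|f_j\|_{q_j}<\infty$.
\end{theorem}

We spell out the case of Grassmannians, representing a subspace by a unit Pl\"ucker vector $\xi$.

\begin{corollary}\label{grass}
Let $S\neq0$ be an $\SL_d(\CC)$-invariant on $\prod_{j=1}^N\Gr(m_j,\CC^d)$, $0<m_j<d$, of degree $a_j\geq1$ in the $j$-th set of Pl\"ucker coordinates. Then \eqref{flag_ineq} holds for all $p>0$ with $q_j=2d/(2d+pa_j)$. Equality holds if and only if, almost everywhere,
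$$f_j(\xi)=c_j\|g_j^{-1}\xi\|^{-2d-pa_j},$$
where $c_j>0$ and $(g_1,\ldots,g_N)\in\SL_d(\CC)^N$ preserves $|S|$.
\end{corollary}

For example, $S$ may be the determinant $\xi_1\wedge\cdots\wedge\xi_N$ of subspaces whose dimensions add up to $d$. The case of $d$ lines corresponds to the theorem of \cite{SW}. For a line and a hyperplane and $p\geq1$, one recovers the Lutwak--Zhang inequality \cite{LZ} for circled bodies. For two lines in $\CC^2$, one recovers the sharp reverse Hardy--Littlewood--Sobolev inequality on the two-sphere, due to Dou--Zhu \cite{DZ} and Beckner \cite{Bec}.

Theorem \ref{flag} follows from a statement that involves no group, which we record as a separate theorem. For a smooth volume form $\nu$, let $\Ric(\nu)=-\ddb\log\nu$, and for an automorphism $g$, let $J_g=g^*\nu/\nu$. A function is $\theta$-\emph{psh} if it becomes plurisubharmonic upon adding a local potential of the closed form $\theta$.

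\begin{theorem}\label{fano}
For $j=1,\ldots,N$, $N\geq2$, let $X_j$ be a Fano manifold with a smooth probability volume form $\nu_j$ such that $\theta_j=\Ric(\nu_j)$ is positive, and let $s_j>0$. Let $k\geq0$ be a continuous function on $\prod X_j$ with the following properties.
\begin{itemize}
\item[(a)] The function $\log k$ is $\big(\sum s_j\theta_j\big)$-psh.
\item[(b)] The integral of $k$ over any $N-1$ of the variables is identically $1$.
\end{itemize}
Then, with $\nu=\prod\nu_j$, all probability densities $\rho_j$ on $(X_j,\nu_j)$ satisfy
$$I(\rho):=\int k\prod_{j=1}^N\rho_j^{1+s_j}\,d\nu\ \geq\ 1 .$$
Equality holds if and only if $\rho_j\nu_j=(g_j)_*\nu_j$ for some $g_j\in\mathrm{Aut}^0(X_j)$ with
\begin{equation}\label{symmetry}
k(g_1x_1,\ldots,g_Nx_N)\prod_jJ_{g_j}(x_j)^{-s_j}=k(x_1,\ldots,x_N).
\end{equation}
\end{theorem}

The proof is a complex counterpart of McCann's displacement convexity \cite{McC}. Its closest relative is the convexity of the K-energy, due to Berman--Berndtsson \cite{BB} and Chen--Li--P\u{a}un \cite{CLP}. As in the latter paper, we compute along Chen's approximate geodesics. The other essential ingredient is Berndtsson's Brunn--Minkowski theorem for Fano manifolds \cite{Ber}.

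\section{The case of planar sets}

In this section, we prove Theorem \ref{rearr} for $d=1$. We begin with two reductions that are valid for every $d$. The last sentence of the theorem follows from the rest by monotone convergence. Moreover, convolution with a radial bump function on $(\CC^d)^N$ preserves the hypotheses and approximates $u$ in $L^1_{\rm loc}$. Hence we assume that $u$ is smooth and that the $A_j$ are bounded and of positive volume.

Call a set of $m\geq2$ points $a_1,\ldots,a_m\in\CC$ \emph{$r$-spread} if
$$\prod_{l\neq i}|a_i-a_l|\geq r^{m-1}\qquad\text{for every }i.$$

\begin{lemma}\label{fekete}
A compact set $K\subset\CC$ of area $\pi r^2>0$ contains an $r$-spread set of $m$ points.
\end{lemma}

\begin{proof}
Take Fekete points, i.e., points of $K$ that maximize $\prod_{i<l}|a_i-a_l|$. The modulus of $q(z)=\prod_{l\neq i}(z-a_l)$ then attains its maximum $M$ on $K$ at $a_i$. By a theorem of P\'olya \cite{Pol}, the set $\{|q|\leq M\}$ has area at most $\pi M^{2/(m-1)}$ for any monic polynomial $q$ of degree $m-1$. Thus $M\geq r^{m-1}$.
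\end{proof}

Let $U(r_1,\ldots,r_N)$ be the mean value of $u$ on the torus $\{|z_j|=r_j\}$.

\begin{lemma}\label{curves}
For every $R>0$, there is a sequence $\eta_m\to0$ with the following property. If $0<r_j\leq R$ and $Z_j$ is an $r_j$-spread set of $m$ points in $\{|z|\leq R\}$ for each $j$, then
$$m^{-N}\sum_{z\in Z_1\times\cdots\times Z_N}u(z)\ \geq\ U(r_1,\ldots,r_N)-\eta_m .$$
\end{lemma}

\begin{proof}
Put $Q_j(z)=\prod_{a\in Z_j}(z-a)$ and $c_j=r_j^{m-1}/(2m^3)$. Let $D_j$ be the union of the open discs of radius $m^{-2}$ about the points of $Z_j$. The identity
$$\frac1{Q_j(z)}=\sum_{a\in Z_j}\frac1{Q_j'(a)(z-a)}$$
shows that $|Q_j|\geq2c_j$ outside $D_j$. For $|c|\leq c_j$, the roots of $Q_j=c$ therefore stay in $D_j$, and the number of them in each component of $D_j$ is independent of $c$. These components have diameter at most $2/m$. So the roots can be matched with the points of $Z_j$ at distances at most $2/m$.

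For $\tau\in\CC$, let $Z_j(\tau)$ be the set of roots $z$, counted with multiplicity, of
$$\prod_{a\in Z_j}(z-\tau a)=c_j ,$$
and let $T(\tau)$ be the average of $u$ over $\prod_jZ_j(\tau)$. The function $T$ is continuous. The roots are simple at $\tau=0$, so they are simple and locally holomorphic for $\tau$ outside a finite set. Hence $T$ is subharmonic outside that set, and thus on all of $\CC$. It follows that
$$T(0)\leq\max_{|\tau|=1}T(\tau).$$

If $|\tau|=1$, then $\tau^{-1}Z_j(\tau)$ consists of the roots of $Q_j=c_j\tau^{-m}$. By the invariance of $u$ and the above matching, $T(\tau)$ differs by $O(1/m)$ from the average of $u$ over $\prod Z_j$. On the other hand, $Z_j(0)$ is a regular $m$-gon on the circle of radius $c_j^{1/m}$, and $c_j^{1/m}-r_j\to0$ uniformly for $r_j\in(0,R]$. Thus $T(0)=U(r_1,\ldots,r_N)+o(1)$. Both errors depend only on $u$, $R$ and $m$.
\end{proof}

We now exhaust each $A_j$ by spread sets. This is a discrete version of the Hele-Shaw flow, whose relation to families of holomorphic discs was developed by Ross and Witt Nystr\"om \cite{RWN}.

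Fix $m$, and fix $r_0>0$ with $\pi r_0^2<\min_j|A_j|$. Choose unions $A_j^\delta$ of closed grid squares of side $\delta$, all contained in a fixed disc $\{|z|\leq R\}$, such that $|A_j^\delta\,\triangle\,A_j|\to0$ as $\delta\to0$. Two points of an $r_0$-spread set in this disc are at distance at least $r_0^{m-1}(2R)^{2-m}$. For small $\delta$, they cannot lie in a common square.

Starting from $A_j^\delta$, we repeat the following step as long as the remaining squares have total area $\pi r^2\geq\pi r_0^2$. We use Lemma \ref{fekete} to find an $r$-spread set in their union, and for each of its $m$ points, we remove one square containing that point. Each step removes the area $m\delta^2$, and the area left at the end is less than $\pi r_0^2$.

Apply Lemma \ref{curves} to every choice of one step for each $j$, multiply by $(m\delta^2)^N$, and sum. The left hand side is within $O(\delta)$ of the integral of $u$ over the product of the removed sets. The right hand side is a Riemann sum in the remaining areas $\sigma_j$. Letting $\delta\to0$, we obtain
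$$\int_{\prod A_j}u\ \geq\int_{\prod[\pi r_0^2,\,|A_j|]}U\Big(\sqrt{\sigma_1/\pi},\ldots,\sqrt{\sigma_N/\pi}\Big)\,d\sigma-C\big(r_0^2+|\eta_m|\big),$$
with $C$ independent of $r_0$ and $m$. As $r_0\to0$ and $m\to\infty$, the right hand side tends to the integral of $u$ over $\prod A_j^*$, written in polar coordinates. This completes the planar case.

\section{The case of sets in higher dimension}

We pass to arbitrary $d$ by symmetrizing along complex lines, as is done for the determinant in \cite{SW}. For non-negative Lipschitz functions $f_j$ supported in a fixed ball centered at the origin of $\CC^d$, put
$$\Lambda(f)=\int u(x)\prod_jf_j(x_j)\,dx.$$
It suffices to show that $\Lambda(f)\geq\Lambda(f^*)$, where $f_j^*$ is the symmetric decreasing rearrangement. Indeed, rearrangement is a contraction in $L^1$, so we may then approximate indicator functions.

For a unit vector $e$, write $x=y+ze$ with $y\perp\CC e$ and $z\in\CC$. Let $f_j^e$ be the symmetric decreasing rearrangement of $f_j$ in the variable $z$. For fixed $y_1,\ldots,y_N$, the function $u(y_1+z_1e,\ldots,y_N+z_Ne)$ is plurisubharmonic. It is invariant under $z\mapsto\lambda z$, $|\lambda|=1$, since $y+ze\mapsto y+\lambda ze$ is unitary. The planar case, applied to the superlevel sets of the slices, and Fubini's theorem yield
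$$\Lambda(f^e)\leq\Lambda(f).$$

We use the standard facts that $f_j\mapsto f_j^e$ preserves the distribution function, does not increase the Lipschitz constant, and is a contraction in the uniform norm (see \cite{Bae}). Let $\mathcal F$ be the uniform closure of the set of tuples obtained from $f$ by finitely many such operations. Then $\mathcal F$ is compact and stable under these operations. Every $h\in\mathcal F$ satisfies $h_j^*=f_j^*$ and $\Lambda(h)\leq\Lambda(f)$.

Choose $h\in\mathcal F$ that minimizes $\sum_j\int|x|^2h_j$. Planar rearrangement strictly decreases the second moment of any function that it changes, so $h_j^e=h_j$ for all $e$ and $j$. The maps $y+ze\mapsto y+\lambda ze$ generate $U(d)$. Hence $h_j$ is radial, and it is non-increasing along rays. This means that $h_j=f_j^*$, and Theorem \ref{rearr} is proven.

\section{Convexity along Monge--Amp\`ere geodesics}\label{sec_geod}

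In this section, we establish the convexity statement needed for Theorem \ref{fano}, whose notation we adopt. Put $n_j=\dim X_j$, $Y=X_2\times\cdots\times X_N$ and $\nu'=\prod_{j\geq2}\nu_j$. Let $\Sigma=\{0<\re\tau<1\}$ and $t=\re\tau$. Throughout the section, $j$ runs from $2$ to $N$, and $\rho'=(\rho_2,\ldots,\rho_N)$ is a tuple of smooth positive probability densities. We identify real $(1,1)$-forms with hermitian forms.

By Yau's theorem \cite{Yau}, there are K\"ahler forms $\omega_j$ and $\omega_j+\ddb\varphi_j$ with volume forms $\omega_j^{n_j}=\nu_j$ and $(\omega_j+\ddb\varphi_j)^{n_j}=\rho_j\nu_j$. We use the following result of Chen \cite{Che} (see also \cite{Blo}), omitting the index $j$.

\begin{theorem}[Chen]\label{chen}
For $0<\eps\leq1$, there is a smooth function $\varphi^\eps$ on $X\times\overline\Sigma$, independent of $\im\tau$, equal to $0$ for $t=0$ and to $\varphi$ for $t=1$, such that $\Omega=\omega+\ddb\varphi^\eps$ is positive and
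$$\Omega^{n+1}=(n+1)\,\eps\,\omega^n\wedge i\,d\tau\wedge d\bar\tau.$$
The coefficients of $\Omega$ are bounded independently of $\eps$. As $\eps\to0$, the functions $\varphi^\eps$ converge uniformly to the weak geodesic, whose absolute value is at most $t\|\varphi\|_\infty$.
\end{theorem}

Let $\omega_t=ig_{a\bar b}\,dz^a\wedge d\bar z^b$ be the restriction of $\Omega$ to a fiber, let $\Delta=g^{\bar ba}\partial_a\partial_{\bar b}$, and put
$$\rho^\eps_t=\frac{\omega_t^n}{\omega^n},\qquad v^a=-g^{\bar ba}\Omega_{\tau\bar b},\qquad c=\Omega_{\tau\bar\tau}-g^{\bar ba}\Omega_{\tau\bar b}\Omega_{a\bar\tau}.$$
Then
\begin{equation}\label{coframe}
\Omega=ig_{a\bar b}(dz^a-v^ad\tau)\wedge\overline{(dz^b-v^bd\tau)}+c\,i\,d\tau\wedge d\bar\tau .
\end{equation}
Theorem \ref{chen} gives, with $C$ independent of $\eps$,
\begin{equation}\label{bounds}
c\,\rho^\eps_t=\eps,\qquad 0<c\leq C,\qquad\rho^\eps_t\leq C,\qquad\rho^\eps_t\tr_{\omega_t}\omega\leq C.
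\end{equation}
The last quantity is bounded because it is a sum of products of $n-1$ eigenvalues of $\omega_t$ with respect to $\omega$.

With $V=\partial_\tau+v$, we also have
\begin{equation}\label{curv}
(\ddb\log\rho^\eps_t)(V,\overline V)\geq\Delta c+\Ric(\nu)(v,\bar v).
\end{equation}
This is a well-known computation (compare \cite{BeB}, \cite{Sch}), which we recall. After an affine change of the coordinates $z$ involving $\tau$, we have $v=0$ and $g_{a\bar b}=\delta_{ab}$ at a given point. If $\phi$ is a local potential of $\Omega$, then at that point
\begin{align*}
(\log\det g)_{\tau\bar\tau}&=\sum\phi_{a\bar a\tau\bar\tau}-\sum|\phi_{a\bar b\tau}|^2,\\
\Delta c&=\sum\phi_{a\bar a\tau\bar\tau}-\sum|\phi_{a\bar b\tau}|^2-\sum|\phi_{\bar a\bar b\tau}|^2,
\end{align*}
and \eqref{curv} follows.

We now restore the index $j$ and put $\sigma=\min(1,s_2,\ldots,s_N)$.

\begin{lemma}\label{subharm}
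Let $B\subset\Sigma$ be a disc, and let $w$ be a smooth function on $Y\times B$ with $\ddb w+\sum_js_j\theta_j\geq0$. Then
$$P(\tau)=\int_Ye^{w}\prod_j(\rho^\eps_{j,t})^{1+s_j}\,d\nu'$$
satisfies $(\log P)_{\tau\bar\tau}\geq-C\eps^\sigma$. The constant $C$ is independent of $\eps$, and it depends on $w$ only through a bound for the derivative of $w$ along $Y$.
\end{lemma}

\begin{proof}
Put $V=\partial_\tau+\sum v_j$, $\mu=\prod\omega_{j,t}^{n_j}$ and $h=w+\sum s_j\log\rho^\eps_{j,t}$. Then $P$ is the fiber integral of $e^h\bigwedge_j\Omega_j^{n_j}$. The forms $\Omega_j$ are closed, and fiber integration commutes with $\partial$ and $\bar\partial$. Using \eqref{coframe}, we find
\begin{align*}
P_\tau&=\int e^h\,Vh\,d\mu,\\
P_{\tau\bar\tau}&=\int e^h\big(|Vh|^2+(\ddb h)(V,\overline V)\big)\,d\mu+\sum_j\int c_j\,\Delta_je^h\,d\mu .
\end{align*}
By \eqref{curv} and the hypothesis on $w$, we have $(\ddb h)(V,\overline V)\geq\sum s_j\Delta_jc_j$. The Cauchy--Schwarz inequality and the self-adjointness of $\Delta_j$ now give
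\begin{equation}\label{error}
P\cdot(\log P)_{\tau\bar\tau}\geq\sum_j(1+s_j)\int c_j\,\Delta_je^h\,d\mu .
\end{equation}

Let $\partial_j$ denote differentiation along $X_j$, and put $\alpha_j=\partial_j\log\rho^\eps_{j,t}$. By \eqref{bounds}, $\partial_jc_j=-c_j\alpha_j$. Integrating by parts and measuring with $\omega_{j,t}$, we obtain
$$\int c_j\,\Delta_je^h\,d\mu=\int c_je^h\re\langle\alpha_j,s_j\alpha_j+\partial_jw\rangle\,d\mu\geq-\frac1{4s_j}\int c_je^h|\partial_jw|^2\,d\mu .$$
The bounds \eqref{bounds} imply $\rho^\eps_{j,t}|\partial_jw|^2\leq C$ and
$$c_j(\rho^\eps_{j,t})^{s_j}=\eps^\sigma c_j^{1-\sigma}(\rho^\eps_{j,t})^{s_j-\sigma}\leq C\eps^\sigma.$$
So the right hand side of \eqref{error} is at least $-C\eps^\sigma\max_Ye^w$. Finally, $P\geq\min_Ye^w$ by Jensen's inequality, and the oscillation of $w$ on $Y$ is controlled by its derivative.
\end{proof}

To treat the first factor, we introduce
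$$\Phi[\rho'](x)=\frac1{s_1}\log\int_Yk(x,\cdot)\prod_j\rho_j^{1+s_j}\,d\nu',\qquad D(\Phi)=-\log\int_{X_1}e^{-\Phi}\,d\nu_1 .$$
For positive continuous densities, $\Phi[\rho']$ is continuous and $\theta_1$-psh by (a) and (b), and $\Phi[1]=0$. H\"older's inequality gives
\begin{equation}\label{holder}
\min_{\rho_1}\,\log I(\rho_1,\rho')=s_1D(\Phi[\rho']),
\end{equation}
and the minimum is attained only when $\rho_1$ is proportional to $e^{-\Phi[\rho']}$.

Recall that the \emph{geodesic} $\Psi$ between two bounded $\theta_1$-psh functions $\Psi_0,\Psi_1$ is the upper envelope of the $\theta_1$-psh functions on $X_1\times\Sigma$ that are independent of $\im\tau$ and have boundary values at most $\Psi_0$ and $\Psi_1$. It is bounded, $\theta_1$-psh and uniformly Lipschitz in $t$, and it attains its boundary values \cite[\S2]{Ber}. Changing the end points by at most $\delta$ changes $\Psi$ by at most $\delta$.

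\begin{lemma}\label{compare}
Let $\Psi$ be the geodesic from $0$ to $\Phi[\rho']$. Then, for every $t$,
$$D(\Psi_t)\geq\limsup_{\eps\to0}D\big(\Phi[\rho^\eps_{2,t},\ldots,\rho^\eps_{N,t}]\big).$$
\end{lemma}

\begin{proof}
Since $\sum_{j=1}^Ns_j\theta_j$ is a K\"ahler form, $\log k$ is a decreasing limit of smooth functions that are psh with respect to it \cite{BK}. By Dini's theorem, for any $\delta>0$ one of them, say $W$, satisfies $k\leq e^W\leq k+\delta$. Let $\Phi^\eps(x,\tau)$ be defined like $\Phi[\rho^\eps_{2,t},\ldots,\rho^\eps_{N,t}](x)$, with $e^W$ in place of $k$.

Let $\chi$ be a local potential of $\theta_1$, and let $x(\tau)$ be a holomorphic disc in its domain. We apply Lemma \ref{subharm} to $w=W(x(\tau),\cdot)+s_1\chi(x(\tau))$, whose derivative along $Y$ is bounded independently of the disc. This shows that
$$\theta_1+\ddb\Phi^\eps\geq-C\eps^\sigma\,i\,d\tau\wedge d\bar\tau$$
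on all tangent vectors with $d\tau\neq0$, and hence on all tangent vectors. Therefore $\Phi^\eps+2C\eps^\sigma(t^2-t)$ is $\theta_1$-psh. Its boundary values exceed $0$ and $\Phi[\rho']$ by at most $C'\delta$, where $C'$ depends on neither $\eps$ nor $\delta$. We conclude that
$$\Phi[\rho^\eps_{2,t},\ldots,\rho^\eps_{N,t}]\leq\Phi^\eps(\cdot,t)\leq\Psi_t+C'\delta+C\eps^\sigma .$$
The functional $D$ is monotone and commutes with adding constants. It remains to let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\section{The case of Fano manifolds}

In this section, we prove Theorem \ref{fano}. We will use \cite[Theorems 1.1 and 1.2]{Ber} in the following form.

\begin{theorem}[Berndtsson]\label{bo}
Along a geodesic $\Psi$ between bounded $\theta_1$-psh functions on the Fano manifold $X_1$, the function $D(\Psi_t)$ is convex. If it is affine, then there is a holomorphic vector field on $X_1$ whose complex flow $F_\tau$ satisfies
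$$F_\tau^*(\theta_1+\ddb\Psi_{t})=\theta_1+\ddb\Psi_0\qquad\text{for }\tau\in\overline\Sigma.$$
\end{theorem}

Condition (b) says that the constant densities form a critical point of $I$. Since geodesics move the densities continuously only in a weak topology, we need the following quantitative version of this.

\begin{lemma}\label{critical}
There are $r_0,C>0$ with the following property. Let $\rho_1,\ldots,\rho_N$ be positive continuous probability densities, and let $0<r\leq r_0$. If
$$\Big|\int f\,(\rho_j-1)\,d\nu_j\Big|\leq r\|f\|_{C^2}$$
for all $j\geq2$ and all smooth $f$, then $\log I(\rho)\geq-Cr^2$.
\end{lemma}

\begin{proof}
Put $a=\sum_{j=1}^N\|\rho_j-1\|_{L^1}\leq2N$. Approximating $k$ uniformly within $\delta$ by a smooth function, we see that
\begin{equation}\label{weak}
\sup\Big|\int_{X_j}k\,(\rho_j-1)\,d\nu_j\Big|\leq b:=\delta a+C_\delta r\qquad(j\geq2).
\end{equation}
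We will take $\delta$ and then $r_0$ so small that $b\leq1/(4N^2)$. By (b), $\int k(\rho_j-1)\,d\nu=0$. Hence, for $j\geq2$ and any set $E$ of indices other than $j$,
\begin{equation}\label{cross}
\Big|\int k\,(\rho_j-1)\prod_{i\in E}\rho_i\,d\nu\Big|\leq b\,\Big\|\prod_{i\in E}\rho_i-1\Big\|_{L^1}\leq ab .
\end{equation}

Let $Z=\int k\prod\rho_i\,d\nu$, and let $m_j(x_j)$ be the integral of $k\prod_{i\neq j}\rho_i$ over the other variables. Replacing $\rho_2,\ldots,\rho_N$ by $1$ one at a time and using \eqref{cross}, we find that $Z$ and all the integrals $\int m_j\,d\nu_j$ differ from $1$ by at most $Nab\leq\frac12$. In particular, $|\int(\rho_j-1)m_j\,d\nu_j|\leq2Nab$ for all $j$.

Put $e(x)=x\log x-x+1\geq0$. Jensen's inequality for the probability measure $Z^{-1}k\prod\rho_i\,d\nu$ gives
\begin{align*}
\log I(\rho)&\geq\log Z+\frac1Z\sum_js_j\int\rho_j\log\rho_j\;m_j\,d\nu_j\\
&\geq-C_1ab+\frac23\sum_js_j\int e(\rho_j)\,m_j\,d\nu_j ,
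\end{align*}
where $C_1$ depends only on $N$ and the $s_j$.

We claim that the last term is at least $c_0a^2$, with $c_0>0$ independent of $\delta$. Recall Pinsker's inequality $\int e(\rho_j)\,d\nu_j\geq\frac12\|\rho_j-1\|_{L^1}^2$. By \eqref{weak} and (b),
$$m_1\geq1-Nb\geq\tfrac34,\qquad m_j\geq\tfrac34-(\sup k)\|\rho_1-1\|_{L^1}\quad(j\geq2).$$
If $(\sup k)\|\rho_1-1\|_{L^1}\leq\frac14$, then all $m_j\geq\frac12$, and the claim follows. Otherwise, $\|\rho_1-1\|_{L^1}\geq a/(8N\sup k)$, and the term with $j=1$ suffices.

If we also require $\delta\leq c_0/(2C_1)$, we arrive at
$$\log I(\rho)\geq\tfrac12c_0a^2-C_1C_\delta\,ar\geq-Cr^2.\qedhere$$
\end{proof}

We can now prove the inequality. By truncation and approximation, we may assume that the $\rho_j$ are smooth and positive, and we use the notation of Section \ref{sec_geod}. On each factor $X_j$, $j\geq2$, integration by parts gives
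$$\Big|\int f\,(\omega_t^n-\omega^n)\Big|=\Big|\int\varphi^\eps_t\,\ddb f\wedge\sum_{l=0}^{n-1}\omega_t^l\wedge\omega^{n-1-l}\Big|\leq C\|\varphi^\eps_t\|_\infty\|f\|_{C^2},$$
because the positive forms $\omega_t^l\wedge\omega^{n-l}$ have total mass one. By Theorem \ref{chen}, Lemma \ref{critical} applies to the densities $\rho^\eps_{j,t}$ and any positive continuous $\rho_1$, with $r$ a fixed multiple of $t$, once $t$ is small and $\eps$ is small in terms of $t$. From \eqref{holder} and Lemma \ref{compare}, we obtain $D(\Psi_t)\geq-Ct^2$ for small $t$. Since $D(\Psi_t)$ is convex and $D(\Psi_0)=0$,
$$D(\Phi[\rho'])=D(\Psi_1)\geq\frac{D(\Psi_t)}t\geq-Ct .$$
Letting $t\to0$ and using \eqref{holder} again, we conclude that $I(\rho)\geq1$.

We turn to the case of equality. If $\rho_j\nu_j=(g_j)_*\nu_j$, a change of variables shows that $I(\rho)$ is the integral of the left hand side of \eqref{symmetry}. So the stated condition is sufficient. Conversely, assume that $I(\rho)=1$.

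\begin{lemma}
The $\rho_j$ agree almost everywhere with positive continuous functions.
\end{lemma}

\begin{proof}
Let $M_j(x_j)\in[0,\infty]$ be the integral of $k\prod_{i\neq j}\rho_i^{1+s_i}$ over the other variables. It is lower semicontinuous by Fatou's lemma. For fixed $x_j$, the function $\log k$ is not identically $-\infty$ by (b), so it is finite almost everywhere by (a). Thus $M_j$ is positive everywhere, and hence bounded below by a positive constant. It is finite on a set of positive measure, since $I(\rho)<\infty$.

As $\rho_j$ minimizes $\int M_j\rho_j^{1+s_j}\,d\nu_j$ among probability densities, H\"older's inequality shows that it is a constant multiple of $M_j^{-1/s_j}$. So all the $\rho_j$ are bounded. This in turn makes every $M_j$ finite and continuous.
\end{proof}

By \eqref{holder}, we now have $D(\Phi[\rho'])=0$ and $\rho_1=e^{-\Phi[\rho']}$. Let $\Psi$ be the geodesic from $0$ to $\Phi[\rho']$. For smooth positive densities, Lemma \ref{compare}, \eqref{holder} and the inequality just proven show that $D\geq0$ along the corresponding geodesic. By uniform approximation, $D(\Psi_t)\geq0$ in the present case as well. Convexity forces $D(\Psi_t)\equiv0$.

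Theorem \ref{bo} provides a flow $F_{1,\tau}$ such that the probability measures $F_{1,\tau}^*(e^{-\Psi_t}\nu_1)$ and $\nu_1$ have the same Ricci current. They are therefore equal. Thus $F_{1,\tau}$ preserves $\nu_1$ for imaginary $\tau$, and $(F_{1,1})_*\nu_1=\rho_1\nu_1$. Permuting the factors, we obtain such a flow $F_{j,\tau}$ on every $X_j$.

Let $k_\tau$ be the left hand side of \eqref{symmetry} for $g_j=F_{j,\tau}$. For fixed $x$, condition (a) implies that $\log k_\tau(x)$ is subharmonic in $\tau$ or identically $-\infty$, since the Jacobian determinant of $F_{j,\tau}$ is holomorphic in $\tau$ and has no zeros. The function $\int k_\tau\,d\nu$ is the value of $I$ on the densities of $(F_{j,\tau})_*\nu_j$. It is subharmonic, independent of $\im\tau$, at least $1$, and equal to $1$ at $\tau=0,1$. Hence it is constant on $\overline\Sigma$.

By continuity in $x$, the mean value inequality for $k_\tau(x)$ on $\Sigma$ must then be an equality for every $x$. So $k_\tau(x)$ is harmonic there. A non-negative harmonic function whose logarithm is subharmonic is constant. Therefore $k_1=k_0$, which is \eqref{symmetry} for $g_j=F_{j,1}$. This finishes the proof of Theorem \ref{fano}.

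\section{The case of flag manifolds}\label{sec_flag}

To prove Theorem \ref{flag}, let $\nu_j$ be the invariant probability measure on $X_j$, and let $\Theta_j$ be the curvature form of $L_j$. On a flag manifold, an invariant closed real $(1,1)$-form is positive (respectively semipositive) if and only if its class is K\"ahler (respectively nef). Thus $\theta_j>0$ and $s_j\theta_j\geq\frac p2\Theta_j$. By the Poincar\'e--Lelong formula,
$$k=\|S\|^p\Big/\int\|S\|^p$$
satisfies (a). It satisfies (b) because the maximal compact subgroup preserves $k$ and acts transitively on each factor. Now apply Theorem \ref{fano} to $\rho_j=(f_j/\|f_j\|_{q_j})^{q_j}$.

For Corollary \ref{grass}, recall that the anticanonical bundle of $\Gr(m,\CC^d)$ is $\mathcal O(d)$. So we may take $s_j=pa_j/(2d)$. The identity component of the automorphism group is the image of $\SL_d(\CC)$, and $J_g(\xi)=\|g\xi\|^{-2d}$. Condition \eqref{symmetry} therefore reads
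$$|S(g_1\xi_1,\ldots,g_N\xi_N)|=|S(\xi_1,\ldots,\xi_N)|,$$
and $(g_j)_*\nu_j$ has density $\|g_j^{-1}\xi\|^{-2d}$. This gives the stated extremals.

It remains to settle equality in Corollary \ref{busemann}. Let $S$ have degree $a_j\geq1$ in $x_j$, and let $s_j=pa_j/(2d)$. For a unit vector $\xi$, define $R_j(\xi)$ by
$$\int_{\{z\in\CC:\,z\xi\in A_j\}}|z|^{2d-2}=\int_{\{|z|\leq R_j(\xi)\}}|z|^{2d-2}.$$
If $R_j^*$ is the radius of $A_j^*$, then $\rho_j=(R_j/R_j^*)^{2d}$ is a probability density on projective space. The integral of $|z|^{2d-2+pa_j}$ over the slice $\{z:z\xi\in A_j\}$ is at least its integral over the disc of radius $R_j(\xi)$, with equality only if the two agree up to a null set. Integration in polar coordinates thus yields
$$\int_{\prod A_j}|S|^p\ \geq\ I(\rho)\int_{\prod A_j^*}|S|^p\ \geq\ \int_{\prod A_j^*}|S|^p .$$
Since $S\neq0$ almost everywhere, equality holds throughout if and only if almost all slices are centered discs and $I(\rho)=1$. By the preceding paragraph, the latter means that $R_j(\xi)=R_j^*/\|g_j^{-1}\xi\|$ for a tuple $(g_j)$ preserving $|S|$. In other words, $A_j=g_jA_j^*$ up to null sets.

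\section{Concluding remarks}

Already in the plane, Theorem \ref{rearr} covers many kernels that are far from convex. For $d=1$, it applies to $|Q|^p$ and to $\log|Q|$ for every non-zero homogeneous polynomial $Q$. For instance, among planar sets $A$ of given area, the disc minimizes the Coulomb gas partition function
$$\int_{A^N}\prod_{i<j}|z_i-z_j|^\beta$$
for every $N$ and every $\beta>0$. Likewise, if the entries of a complex matrix are independent and uniformly distributed on sets of prescribed areas, then centered discs minimize all positive moments of the modulus of its permanent and of its spectral radius.

Some questions are left open. We have determined the cases of equality in Theorem \ref{rearr} only for the kernels in the second part of Corollary \ref{busemann}. In general, there are further cases, since the kernel may be invariant under translations. Also, both of our proofs rely on the plurisubharmonicity of the kernel. They therefore say nothing about negative powers of an invariant, for which the inequalities would go in the opposite direction.

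\end{document}
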